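\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}

\title{DIMENSIONS OF HORSESHOES WHOSE SLICES ARE SELF-AFFINE SPONGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a hyperbolic set. Hasselblatt and Schmeling conjectured that,
at least generically or under mild hypotheses, the dimension of $\Lambda$ is
the sum of the dimensions of its stable and unstable slices. We show that for
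Hausdorff dimension this formula fails in every ambient dimension $n\ge5$. It
fails for affine horseshoes whose holonomies are translations and which are
arbitrarily close to conformal on each bundle. We find all pairs of stable and
unstable dimensions for which it holds for every diagonal horseshoe. We also
build horseshoes in $\R^{2d}$ of dimension at least $d-\eta$ whose slices have
dimension at most $2+\eta$. The proofs use non-invariant product measures and
an average over scales. They also answer, to leading order, a question of Das
and Simmons: the largest gap between the Hausdorff and dynamical dimensions of
a Bara\'nski sponge in $\R^d$ is $d-\Theta(\sqrt d)$, and the largest ratio is
$d/2+O(1)$. The generic form of the conjecture is not decided here.
\end{abstract}

\maketitle

\noindent The main symbols are collected in the following table.

\medskip
\noindent\begin{tabular}{ll}
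\hline
$\ii{1}{d}$ & The set $\{1,\dots,d\}$\\
$\dim_H$, $\dim_D$ & Hausdorff dimension, dynamical dimension\\
$\chi_k(p)$, $h(I,p)$ & Exponents and marginal entropies of a probability vector $p$\\
$\nu_p$, $\delta(p,t)$ & Product measure of a cycle $p$ and its dimension at scale $e^{-t}$, see Section \ref{s21}\\
$\C$, $\beta_k$ & Cone of exponents and entropies, mean share of coordinate $k$, see Section \ref{s21}\\
$(x^l,g^l)_l$ & Template, see Section \ref{s31}\\
$Q$, $\Delta(Q,t)$ & Schedule and its profile, see Section \ref{s31}\\
\hline
\end{tabular}

\section{Introduction}

Let $f$ be a smooth diffeomorphism and let $\Lambda$ be a transitive, locally
maximal hyperbolic set of $f$. Near a point $z$, the set $\Lambda$ is
homeomorphic to the product of its unstable and stable slices at $z$. One
therefore expects that
\begin{equation}\label{HS}
\dim_H\Lambda=\dim_H\big(\Lambda\cap W^u_{\rm loc}(z)\big)
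+\dim_H\big(\Lambda\cap W^s_{\rm loc}(z)\big).
\end{equation}
This is true on surfaces \cite{MM,PV}, and more generally when $f$ is conformal
on the stable bundle and on the unstable bundle \cite{Barreira,Pesin}. The
analogue for hyperbolic measures is a theorem of Barreira, Pesin and Schmeling
\cite{BPS}. Hasselblatt and Schmeling \cite{HS} conjectured that the dimension
of a hyperbolic set is given by this sum, at least generically or under mild
hypotheses, where the dimension may be the Hausdorff or the upper box dimension.
They proved it for a class of solenoids, and their result was extended in
\cite{MPR}. The difficulty in those works is that holonomies need not be
Lipschitz. Our goal is to show that \eqref{HS} can fail when the holonomies are
as regular as possible, and to measure the failure.

For $k\in\ii1d$, let $(\phi_{k,b})_{b\in\A_k}$ be a finite family of
contracting similarities of $[0,1]$ into itself whose images have disjoint
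interiors. Given $\emptyset\ne\A\subset\A_1\times\dots\times\A_d$, consider the
maps
$$
\phi_a=(\phi_{1,a_1},\dots,\phi_{d,a_d}):[0,1]^d\to[0,1]^d,\qquad a\in\A .
$$
They form a \emph{Bara\'nski system}. Its attractor $E$ is a \emph{Bara\'nski
sponge}, or a \emph{carpet} if $d=2$. We call the system
\begin{itemize}
\item \emph{separated} if the $\phi_{k,b}$ are increasing and, for each $k$,
their images are disjoint and lie in $(0,1)$;
\item \emph{dominated} if $|\phi'_{1,a_1}|>\dots>|\phi'_{d,a_d}|$ for all
$a\in\A$;
\item \emph{$\eta$-pinched} if
$\log|\phi'_{k,a_k}|/\log|\phi'_{j,a_j}|<1+\eta$ for all $a,j,k$.
\end{itemize}
These properties pass to the iterates of the system.

Now take two separated systems $(\phi_a)$ and $(\psi_a)$ with the same number
of maps, at least two, and with attractors $E\subset\R^{d_u}$ and
$F\subset\R^{d_s}$. Define
$$
f(x,y)=\big(\phi_a^{-1}(x),\psi_a(y)\big)\quad\text{for }
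(x,y)\in\phi_a([0,1]^{d_u})\times[0,1]^{d_s}.
$$
These boxes are disjoint, so are their images, and each branch preserves
orientation. By the disc theorem \cite[Chapter 8]{Hirsch}, applied to smooth
convex neighborhoods of the boxes, $f$ extends to a compactly supported
$C^\infty$ diffeomorphism of $\R^{d_u+d_s}$. It can thus be placed in any
manifold of that dimension. The maximal invariant set in the union of the boxes
is $\Lambda=E\times F$. It is hyperbolic, locally maximal and conjugate to a
full shift, and its local holonomies are translations. We call it a
\emph{diagonal horseshoe of index $(d_u,d_s)$}. All its unstable slices have
dimension $\dim_HE$, and all its stable slices have dimension $\dim_HF$. So
\eqref{HS} is the case of equality in the first of the classical inequalities
\cite[Chapter 7]{Falconer}
\begin{equation}\label{prod}
\dim_HE+\dim_HF\le\dim_H(E\times F)\le\dim_HE+\overline{\dim}_BF .
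\end{equation}

We prove that \eqref{HS} holds for all diagonal horseshoes of index $(d_u,d_s)$
if and only if
$$
\min(d_u,d_s)=1\quad\text{or}\quad\max(d_u,d_s)\le2 .
$$
For every other index there are dominated and $\eta$-pinched counterexamples,
with $\eta$ arbitrarily small (Theorem \ref{main}). Hence conformality cannot be
relaxed to a pinching condition, even with smooth holonomies. In high dimension
the failure is nearly as large as \eqref{prod} allows. There are horseshoes of
index $(d,d)$ with
$$
\dim_HE=\dim_HF\le2+\eta\qquad\text{and}\qquad\dim_H\Lambda\ge d-\eta
$$
(Theorem \ref{large}). Besicovitch and Moran \cite{BM} showed long ago that
products of irregular sets can behave in this way. To our knowledge, no example
was known among self-affine sets or among slices of a horseshoe.

The counterexamples fill an open set of diagonal horseshoes. We do not claim that
they fill an open set of diffeomorphisms, so the generic form of the conjecture
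is left open, as is its version for the box dimension. For affine horseshoes of
product form, some special structure is unavoidable. Indeed, if the linear parts
of the $\psi_a$ generate a Zariski dense subgroup of $GL_{d_s}(\R)$, a theorem of
Li, Pan and Zhang \cite{LPZ} gives $\dim_HF=\overline{\dim}_BF$, and \eqref{HS}
follows from \eqref{prod}.

The same constructions bear on a second problem. The \emph{dynamical dimension}
$\dim_DE$ is the supremum of the Hausdorff dimensions of the projections to $E$
of shift-invariant measures. It equals $\dim_HE$ for carpets
\cite{LG,Baranski} and for Sierpi\'nski sponges \cite{KP}. Das and Simmons
\cite{DS} found, by a perturbation argument, sponges in $\R^3$ with
$\dim_DE<\dim_HE$. They proved $\dim_HE\le(d-1)\dim_DE$ for $d\ge2$, and asked in
their last section how large the gap can be. We obtain (Theorem \ref{gap})
$$
d-2\sqrt d-1\le\sup_E\,(\dim_HE-\dim_DE)\le d-\sqrt d+\frac12,\qquad
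\Big\lceil\frac d2\Big\rceil-1\le\sup_E\frac{\dim_HE}{\dim_DE}\le\frac d2 .
$$

Our starting point is the method that Brunet \cite{Brunet}, building on
\cite{KP,KPS}, uses for sponges invariant under multiplicative integers. There
the dimension is carried by product measures which are not shift-invariant, and
the mass of a ball is computed by cutting the digits of each coordinate at a
different depth. The upper bound comes from the fact that the terms created by
these different depths cancel on average over scales
\cite[Lemma A.3]{Brunet}. A bound which holds on average over scales adds up in
a product, so this argument is the natural route to \eqref{HS}. When the
contraction ratios depend on the digit, the depths depend on the measure, and
the average leaves a remainder. We show that it cancels for carpets. For three
coordinates it is the area enclosed by a loop. We arrange that a single sponge
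cannot profit from this area, whereas a product of two sponges can. The product
measures suited to variable ratios, and the formula for their dimension, are due
to Das and Simmons \cite{DS}, whose paper is the closest to ours.

Section \ref{s2} recalls that formula, performs the average over scales and
proves \eqref{HS} for carpets. In Section \ref{s3} we first reduce the
construction of sponges to that of finitely many vectors. We then treat
three-dimensional sponges, and finally sponges of large dimension. Two
elementary lemmas are left to the appendix.

\section{The two-dimensional case}\label{s2}

\subsection{The measures $\nu_p$ and their dimensions}\label{s21}

Fix a Bara\'nski system in any dimension $d$. For a probability vector $p$ on
$\A$, let
$$
\chi_k(p)=-\sum_{a\in\A}p_a\log|\phi'_{k,a_k}| .
$$
For $I\subset\ii1d$, let $h(I,p)$ be the entropy of the law of $(a_k)_{k\in I}$
under $p$.

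A \emph{cycle} of period $\lambda>1$ is a continuous map $u\mapsto p(u)$ from
$(0,\infty)$ to the probability vectors on $\A$ such that $p(\lambda u)=p(u)$.
It is \emph{positive} if all its entries are positive. Let $\nu_p$ be the
projection to $E$ of the product measure $\bigotimes_{n\ge1}p(n)$. Set
$$
X_k(u)=\int_0^u\chi_k(p(v))\,dv,\qquad
\delta(p,t)=\frac1t\int_0^\infty h\big(\{k:X_k(u)\le t\},p(u)\big)\,du
\quad(t>0).
$$
Then $X_k(\lambda u)=\lambda X_k(u)$ and $\delta(p,\lambda t)=\delta(p,t)$. The
set $\{k:X_k(u)\le t\}$ consists of the coordinates in which the digit of rank
$u$ is seen at scale $e^{-t}$. We use the following result.

\begin{theorem}[{\cite[Theorems 2.7, 2.9, 2.11 and 2.15]{DS}}]\label{DS}
Let $E$ be a Bara\'nski sponge.
\begin{itemize}
\item[(a)] We have $\dim_HE\le\sup_p\inf_t\delta(p,t)$, the supremum being over
all cycles. For every positive cycle,
$\dim_HE\ge\dim_H\nu_p=\inf_t\delta(p,t)$.
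\item[(b)] For a constant cycle, $\delta(p,t)$ does not depend on $t$. The
supremum of these values is $\dim_DE$.
\item[(c)] For fixed alphabets, $\dim_HE$ depends continuously on the
Bara\'nski system.
\end{itemize}
\end{theorem}

A product $E\times F$ of Bara\'nski sponges is a Bara\'nski sponge on the
product alphabet. If a cycle $p$ on that alphabet has marginals $p'$ and $p''$,
subadditivity of entropy gives
\begin{equation}\label{sub}
\delta(p,t)\le\delta(p',t)+\delta(p'',t),\qquad
\text{with equality if }p=p'\otimes p''.
\end{equation}

Let $\C$ be the set of pairs $(x,g)\in(0,\infty)^d\times[0,\infty)^d$ for which
there are $c>0$ and a probability vector $p$ with
$$
x_k=c\,\chi_k(p)\ \text{ for all }k,\qquad
\sum_{k\in I}g_k\le c\,h(I,p)\ \text{ for all }I .
$$
Since $\chi_k$ is affine and $h(I,\cdot)$ is concave, $\C$ is a convex cone.

\begin{lemma}\label{cone}
Every $(x,g)\in\C$ satisfies $g_k\le x_k$ for all $k$, and
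$\sum_kg_k/x_k\le\dim_DE$.
\end{lemma}

\begin{proof}
We may take $c=1$. Since $\sum_{b\in\A_k}|\phi'_{k,b}|\le1$, Gibbs' inequality
gives $g_k\le h(\{k\},p)\le\chi_k(p)$. Moreover
$$
\sum_k\frac{g_k}{x_k}=\int_0^\infty\sum_{k:\,ux_k\le1}g_k\,du
\le\int_0^\infty h\big(\{k:u\chi_k(p)\le1\},p\big)\,du=\delta(p,1),
$$
and Theorem \ref{DS}(b) applies.
\end{proof}

Let $p$ be a cycle of period $\lambda$. For each $u$, order the coordinates by
increasing values of $X_k(u)$, breaking ties by the index. Let $g_k(u)$ be the
conditional entropy, under $p(u)$, of $a_k$ given the coordinates which precede
$k$. Conditioning decreases entropy, so the chain rule gives
\begin{equation}\label{incone}
\big(X'(u),g(u)\big)\in\C,\qquad\text{where }X=(X_1,\dots,X_d).
\end{equation}
The set $\{k:X_k(u)\le t\}$ is an initial segment for this order. Hence
$$
\delta(p,t)=\sum_{k=1}^d\frac1t\int_0^{X_k^{-1}(t)}g_k(u)\,du .
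$$
Also $g_k(\lambda u)=g_k(u)$. Lemma \ref{average} now gives the average of
$\delta(p,\cdot)$ over scales:
\begin{equation}\label{mean}
\frac1{\log\lambda}\int_1^\lambda\delta(p,t)\frac{dt}t=\sum_{k=1}^d\beta_k,
\qquad
\beta_k:=\frac1{\log\lambda}\int_1^\lambda\frac{g_k(u)}{X_k(u)}\,du .
\end{equation}
By Lemma \ref{cone} we have $0\le g_k\le X_k'$, so $0\le\beta_k\le1$.

\subsection{Upper bound for $\dim_H(E\times F)$}

Two coordinates interact only through the ratio $X_j/X_i$. As in optimal control
with one state variable, a periodic motion of this ratio gains nothing.

\begin{proposition}\label{pair}
For every cycle and all $i\ne j$ we have $\beta_i+\beta_j\le\dim_DE$.
\end{proposition}

\begin{proof}
Write $D=\dim_DE$. For $r>0$, consider the linear forms
$$
A_r(x,g)=g_i+\frac{g_j}r-Dx_i,\qquad B_r(x,g)=\frac{x_j}r-x_i .
$$
On $\C$, Lemma \ref{cone} gives $g_i+g_j/r\le D\max(x_i,x_j/r)$. In other words,
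\begin{equation}\label{AB}
A_r\le D\max(0,B_r)\quad\text{on }\C .
\end{equation}
Define
$$
\zeta(r)=\sup\Big(\{0\}\cup\big\{A_r(z)/B_r(z):z\in\C,\ B_r(z)>0\big\}\Big).
$$
This function is lower semicontinuous, and it takes values in $[0,D]$ by
\eqref{AB}. We claim that
\begin{equation}\label{dual}
A_r(z)\le\zeta(r)B_r(z)\quad\text{for all }z\in\C .
\end{equation}
This is clear if $B_r(z)\ge0$. Suppose that $B_r(z)<0$. Then
$A_r(z)/B_r(z)\ge0$ by \eqref{AB}. If $z'\in\C$ has $B_r(z')>0$, the point
$B_r(z')z-B_r(z)z'$ lies in $\C$ and in the kernel of $B_r$. So $A_r$ is
nonpositive at this point, which means that
$A_r(z')/B_r(z')\le A_r(z)/B_r(z)$. Thus $\zeta(r)\le A_r(z)/B_r(z)$, and
\eqref{dual} follows.

Apply \eqref{dual} to the point \eqref{incone} with $r=r(u)=X_j(u)/X_i(u)$, and
divide by $X_i(u)$. We get
$$
\frac{g_i}{X_i}+\frac{g_j}{X_j}\le D\,\frac{X_i'}{X_i}+\zeta(r)\frac{r'}r .
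$$
Integrate over $[1,\lambda]$. The first term on the right gives $D\log\lambda$.
The second gives $\int_{r(1)}^{r(\lambda)}\zeta(s)\,ds/s$, which vanishes
because $r(\lambda)=r(1)$.
\end{proof}

\begin{theorem}\label{upper}
Let $E\subset\R^d$ and $F\subset\R^{d'}$ be Bara\'nski sponges, with
$d,d'\ge2$. Then
$$
\dim_HE\le\frac d2\dim_DE,\qquad
\dim_H(E\times F)\le\frac d2\dim_DE+\frac{d'}2\dim_DF .
$$
In particular, $\dim_H(E\times F)=\dim_HE+\dim_HF$ for any two Bara\'nski
carpets.
\end{theorem}

\begin{proof}
Summing Proposition \ref{pair} over all pairs gives
$\sum_k\beta_k\le\frac d2\dim_DE$. The infimum of $\delta(p,\cdot)$ is at most
its average \eqref{mean}, so the first bound follows from Theorem \ref{DS}(a).
For the second, average \eqref{sub} over a period and argue in the same way.
The last assertion follows from $\dim_D\le\dim_H$ and \eqref{prod}.
\end{proof}

\section{The higher dimensional cases}\label{s3}

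\subsection{Sponges with prescribed exponents and entropies}\label{s31}

A \emph{template} is a finite family $(x^l,g^l)_{1\le l\le L}$, where
$x^l\in(0,\infty)^d$, $g^l\in[0,\infty)^d\setminus\{0\}$ and $g^l_k\le x^l_k$
for all $k$. We call $l$ a \emph{type}. For a nonzero vector
$Q\in[0,\infty)^L$, set
$$
\gamma_k(Q)=\frac{\sum_lQ_l\,g^l_k}{\sum_lQ_l\,x^l_k}\in[0,1].
$$
A \emph{schedule} of period $\lambda$ is a function $Q(u)=\int_0^uq(v)\,dv$,
where $q$ is a measurable map into the probability vectors on $\ii1L$ and
$q(\lambda v)=q(v)$. Put
$$
\xi_k(u)=\sum_lQ_l(u)x^l_k,\qquad\Gamma_k(u)=\sum_lQ_l(u)g^l_k,\qquad
u_k=\xi_k^{-1}.
$$
The \emph{profile} of $Q$ is
$$
\Delta(Q,t)=\sum_{k=1}^d\gamma_k\big(Q(u_k(t))\big)
=\frac1t\sum_{k=1}^d\Gamma_k(u_k(t)).
$$
For $c>0$, the schedule $u\mapsto Q(cu)/c$ has the same period, and its profile
is $t\mapsto\Delta(Q,ct)$. We call it a \emph{dilate} of $Q$.

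The next lemma uses large alphabets, as does the example in \cite{DS}.

\begin{lemma}\label{realize}
Given a template and $\eta>0$, there is a separated system, with attractor $E$,
which has the following properties.
\begin{itemize}
\item[(a)] $\dim_HE\le\sup_Q\inf_t\Delta(Q,t)+\eta$ and
$\dim_DE\le\sup_q\sum_k\gamma_k(q)+\eta$, where $Q$ ranges over schedules and
$q$ over probability vectors.
\item[(b)] For every schedule $Q$ there is a positive cycle $p$ of the same
period such that $\delta(p,t)\ge\Delta(Q,t)-\eta$ for all $t$.
\item[(c)] The number of maps is a power of $2$. For some $N>0$, each map has a
type $l$ such that its ratio in every coordinate $k$ is $e^{-Nx^l_k}/(4L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be large and let $n_{k,l}=\lceil e^{Ng^l_k}\rceil$. The alphabet $\A_k$
consists of $n_{k,l}$ letters of type $l$ for each $l$, and we give these
letters the ratio $e^{-Nx^l_k}/(4L)$. The ratios add up to at most $1/2$, so the
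corresponding intervals can be placed disjointly in $(0,1)$.

There are $n_l=\prod_kn_{k,l}\ge2$ elements of $\prod_k\A_k$ all of whose
coordinates have type $l$. Choose a set $\A^l$ containing at least a third of
them, and let $\A=\bigcup_l\A^l$. Since $\lceil n_l/3\rceil\le n_l/2$, we can
arrange that $\#\A$ is a power of $2$. This gives (c).

In the rest of the proof, implicit constants depend only on the template. Let
$p$ be a probability vector on $\A$ and let $q_l=p(\A^l)$. Then
$$
\chi_k(p)=N\sum_lq_lx^l_k+O(1),\qquad
h(I,p)\le N\sum_{k\in I}\sum_lq_lg^l_k+O(1).
$$
The second relation is an equality, up to $O(1)$, if $p$ is uniform on each
$\A^l$. Indeed, given the type $l$, each value of $(a_k)_{k\in I}$ then has
probability at most $3/\prod_{k\in I}n_{k,l}$.

A cycle $p$ thus defines a schedule $Q$ with $X_k(u)=N\xi_k(u)+O(u)$. The
derivative of $\xi_k$ lies between two positive constants, so
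$X_k^{-1}(Nt)=u_k(t)+O(t/N)$. Therefore
\begin{equation}\label{compare}
\delta(p,Nt)\le\frac1t\sum_k\Gamma_k\big(X_k^{-1}(Nt)\big)+O(1/N)
=\Delta(Q,t)+O(1/N),
\end{equation}
with equality up to $O(1/N)$ if each $p(u)$ is uniform on each $\A^l$. Together
with Theorem \ref{DS}, this proves (a) for large $N$.

For (b), approximate $q$ in $L^1([1,\lambda])$ by a continuous and positive
$\hat q$ of the same period. By periodicity, we can make
$|Q(u)-\hat Q(u)|\le u/N$ for all $u>0$. The two profiles then differ by
$O(1/N)$, by the same estimate on inverse functions. Let $p(u)$ be uniform on
each $\A^l$, with $p(u)(\A^l)=\hat q_l(Nu)$. The case of equality in
\eqref{compare} gives $\delta(p,Nt)=\Delta(\hat Q,Nt)+O(1/N)$.
\end{proof}

Let $E$ and $F$ be obtained in this way from two templates, and let $Q$ and $Q'$
be schedules for these templates with a common period. By \eqref{sub} and
Theorem \ref{DS}(a),
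\begin{equation}\label{lower}
\dim_H(E\times F)\ge\inf_t\big(\Delta(Q,t)+\Delta(Q',t)\big)-2\eta .
\end{equation}
If the two systems have $2^i$ and $2^j$ maps, replace them by their $j$-th and
$i$-th iterates. The attractors do not change and the numbers of maps become
equal. So $E\times F$ is a diagonal horseshoe.

\subsection{Failure of the formula for $3$-dimensional sponges}

Let $\eps>0$ be small and set
$$
\theta=\sqrt\eps,\qquad(c_1,c_2,c_3)=(0,3\eps,\theta).
$$
Read indices modulo $3$. The template $\mathsf T_\eps$ has $d=L=3$ and
$$
x^k_k=g^k_k=e^{c_k},\qquad x^{k\pm1}_k=e^{c_k}(1\pm\eps),\qquad g^{k\pm1}_k=0 .
$$
Rotating among three types to gain dimension is the idea of the example in
\cite{DS}. The new feature is the offset $c_3$, which is much larger than
$\eps$. It makes the profile oscillate by more than the rotation gains. In this
subsection, implicit constants are absolute.

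\begin{proposition}\label{three}
For small $\eps$, the template $\mathsf T_\eps$ has the following properties.
\begin{itemize}
\item[(a)] Every schedule satisfies $\inf_t\Delta(Q,t)\le1+O(\eps^{3/2})$.
\item[(b)] There are a schedule $Q$ of period $e^{2\pi}$ and a complex number
$w$ with $|w|\le(\theta+3\eps)/10$ such that, for all $\tau\in\R$,
$$
\Delta(Q,e^\tau)=1+\operatorname{Re}(we^{i\tau})
+\frac{3\sqrt3}{200}\,\eps+O(\eps^{3/2}).
$$
\end{itemize}
\end{proposition}

\begin{proof}
For a schedule $Q$ of period $\lambda$, let $y(s)=e^{-s}Q(e^s)$. This is a
probability vector, periodic in $s$ with period $\log\lambda$. We have
$y+y'=q(e^s)$ almost everywhere, so each $y_k$ is $1$-Lipschitz. Put
$z_k=y_{k+1}-y_{k-1}$, and note that $\sum_ky_kz_k=0$. Since
$\xi_k(e^s)=e^{s+c_k}(1+\eps z_k(s))$, we have
\begin{equation}\label{profile}
\Delta(Q,e^\tau)=\sum_k\frac{y_k(s_k)}{1+\eps z_k(s_k)},\qquad
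\text{where }s_k+c_k+\log\big(1+\eps z_k(s_k)\big)=\tau .
\end{equation}

(a) We have $s_k=\tau-c_k+O(\eps)$ and $y_1+y_2+y_3=1$. Hence
\begin{equation}\label{order0}
\Delta(Q,e^\tau)=1+y_3(\tau-\theta)-y_3(\tau)+O(\eps).
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over a period, and write $\Delta$ for
the function $\tau\mapsto\Delta(Q,e^\tau)$. By Lemma \ref{average},
$$
\langle\Delta\rangle=\sum_k\Big\langle\frac{y_k+y_k'}{1+\eps z_k}\Big\rangle
=1-\eps\sum_k\langle y_k'z_k\rangle+O(\eps^2).
$$
Integration by parts gives
$\sum_k\langle y_k'z_k\rangle=2\sum_k\langle y_k'y_{k+1}\rangle$. Substituting
$y_2=1-y_1-y_3$ shows that each of the last three terms equals
$\langle y_1y_3'\rangle$. Thus
\begin{equation}\label{area}
\langle\Delta\rangle=1-6\eps\langle y_1y_3'\rangle+O(\eps^2).
\end{equation}

We may assume that $\Delta\ge1$ everywhere. Then
$\langle|\Delta-1|\rangle=\langle\Delta\rangle-1=O(\eps)$, and \eqref{order0}
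gives $\langle|y_3-y_3(\cdot-\theta)|\rangle=O(\eps)$. On the other hand,
$$
\frac1\theta\big\langle y_1\,(y_3-y_3(\cdot-\theta))\big\rangle
=\frac1\theta\int_0^\theta\langle y_1(\cdot+s)\,y_3'\rangle\,ds
=\langle y_1y_3'\rangle+O(\theta).
$$
It follows that $\langle y_1y_3'\rangle=O(\theta+\eps/\theta)=O(\sqrt\eps)$. By
\eqref{area}, $\inf\Delta\le\langle\Delta\rangle\le1+O(\eps^{3/2})$.

(b) Take $y_k(s)=\frac13+\frac1{10}\cos(s-2\pi k/3)$. Then $y+y'$ is a
probability vector, so $Q(e^s)=e^sy(s)$ is a schedule of period $e^{2\pi}$. We
compute
$$
z_k=\frac{\sqrt3}{10}\sin(s-2\pi k/3),\qquad
\sum_ky_k'z_k=-\frac{3\sqrt3}{200}\quad\text{for all }s .
$$
In \eqref{profile} we have $s_k=\tau-c_k-\eps z_k(\tau-c_k)+O(\eps^2)$. Taylor's
formula gives
\begin{align*}
\Delta(Q,e^\tau)
&=\sum_ky_k(\tau-c_k)-\eps\sum_k\big((y_k+y_k')z_k\big)(\tau-c_k)+O(\eps^2)\\
&=\sum_ky_k(\tau-c_k)+\frac{3\sqrt3}{200}\,\eps+O(\eps^{3/2}),
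\end{align*}
because $c_k=O(\sqrt\eps)$. Finally,
$\sum_ky_k(\tau-c_k)-1=\sum_k\big(y_k(\tau-c_k)-y_k(\tau)\big)$ has the form
$\operatorname{Re}(we^{i\tau})$, with $|w|\le(c_2+c_3)/10$.
\end{proof}

\begin{theorem}\label{main}
Formula \eqref{HS} holds for all diagonal horseshoes of index $(d_u,d_s)$ if and
only if $\min(d_u,d_s)=1$ or $\max(d_u,d_s)\le2$. For every other index and every
$\eta>0$, there is a diagonal horseshoe $\Lambda=E\times F$, built from two
dominated and $\eta$-pinched systems, such that
$$
\dim_H\Lambda>\dim_HE+\dim_HF .
$$
This inequality persists under small perturbations of the one-dimensional maps
which define $E$ and $F$.
\end{theorem}

\begin{proof}
If $\min(d_u,d_s)=1$, one factor is self-similar. Its Hausdorff and box
dimensions agree, and \eqref{prod} gives \eqref{HS}. The index $(2,2)$ is covered
by Theorem \ref{upper}. By symmetry, it remains to treat $d_u\ge3$ and
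$d_s\ge2$.

Suppose first that $(d_u,d_s)=(3,2)$. Let $\mathsf T'_\eps$ be the planar
template with two types given by
$$
x^1=x^2=(1,e^\theta),\qquad g^1=(1,0),\qquad g^2=(0,e^\theta).
$$
For a schedule $Q'$ of this template, put $b(s)=e^{-s}Q'_1(e^s)$. Then
$$
\Delta(Q',e^\tau)=1+b(\tau)-b(\tau-\theta).
$$
This has mean $1$, so its infimum is at most $1$. With $w$ as in Proposition
\ref{three}(b), choose
$$
b(s)=\frac12-\operatorname{Re}\frac{we^{is}}{1-e^{-i\theta}} .
$$
For small $\eps$ we have $|b-\frac12|\le\frac14$ and $|b'|\le\frac14$, hence
$0\le b+b'\le1$. So $b$ comes from a schedule $Q'$ of period $e^{2\pi}$, whose
profile is $1-\operatorname{Re}(we^{i\tau})$.

Apply Lemma \ref{realize} to $\mathsf T_\eps$ and $\mathsf T'_\eps$ with error
$\eps^2$, and call the attractors $E$ and $F$. Proposition \ref{three} and
\eqref{lower} give
$$
\dim_HE+\dim_HF\le2+O(\eps^{3/2}),\qquad
\dim_H(E\times F)\ge2+\frac{3\sqrt3}{200}\,\eps-O(\eps^{3/2}).
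$$
For small $\eps$ the second quantity is the larger.

For larger $d_u$ or $d_s$, add coordinates to the templates, with
$x^l_k=e^{k\theta}$ and $g^l_k=0$ in each new coordinate $k$. This changes no
profile. For small $\eps$, every vector $x^l$ of either template has strictly
increasing entries, and all entries tend to $1$ as $\eps\to0$. By Lemma
\ref{realize}(c), the systems are dominated and $\eta$-pinched once $\eps$ is
small. The last assertion is Theorem \ref{DS}(c), applied to $E$, $F$ and
$E\times F$.
\end{proof}

\begin{example}
Let $E\subset\R^3$ be the sponge of the last proof. Use \eqref{lower} with the
schedule of Proposition \ref{three}(b) and its dilate by $e^\pi$. The terms
$\operatorname{Re}(we^{i\tau})$ cancel, so $\dim_H(E\times E)>2\dim_HE$ for small
$\eps$. The branches $(\phi_a^{-1},\phi_a)$ of this horseshoe in $\R^6$ preserve
the symplectic form $\sum_kdx_k\wedge dy_k$.
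\end{example}

\subsection{Results in any dimension}

We now take exponents of very different sizes. Let $d\ge2$ and
$c_1,\dots,c_d\in\R$. Let $0<\rho<\alpha$ with $\alpha+\rho<1$, and let $R$ be so
large that $R^\rho\ge d$. The template $\mathsf S$ has $L=d$ types and
$$
x^l_k=R^{c_k+e_{kl}},\qquad
e_{kl}=\begin{cases}\alpha&\text{if }l>k,\\0&\text{if }l=k,\\
\alpha-1&\text{if }l<k,\end{cases}\qquad
g^l_k=\begin{cases}x^k_k&\text{if }l=k,\\0&\text{if }l\ne k.\end{cases}
$$
Thus type $k$ fills coordinate $k$ and carries no entropy elsewhere. We have
\begin{equation}\label{gammaS}
\gamma_k(Q)=\frac{Q_k}{Q_k+R^\alpha\sum_{l>k}Q_l+R^{\alpha-1}\sum_{l<k}Q_l}.
\end{equation}
Set $\kappa=2^{-d(d+1)-3}$.

\begin{proposition}\label{cyclic}
The template $\mathsf S$ has the following properties.
\begin{itemize}
\item[(a)] There is a schedule $Q$ of period $R$ such that, for each $k$,
$$
\gamma_k\big(Q(u_k(t))\big)\ge1-dR^{-\rho}\qquad\text{whenever}\quad
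\log_Rt\in c_k+[\alpha+\rho,1]+\Z .
$$
\item[(b)] If $m$ is an integer with $m(\alpha-\rho)>1$, then
$\sum_k\gamma_k(q)\le m-1+dR^{-\rho}$ for every probability vector $q$.
\item[(c)] If all $c_k$ vanish and $\alpha-\rho=\frac12-\kappa$, then
$\inf_t\Delta(Q,t)\le2+dR^{-\rho}$ for every schedule $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For each $j\in\Z$, raise $Q_1,Q_2,\dots,Q_d$ from $R^{j-1}$ to $R^j$, one
after the other and at unit speed. This defines a schedule of period $R$. While
$Q_k$ is being raised, $Q_l=R^j$ for $l<k$ and $Q_l=R^{j-1}$ for $l>k$. Hence
$$
R^{-c_k}\xi_k=Q_k+(d-1)R^{j-1+\alpha}.
$$
During this step the right side starts below $R^{j-1+\alpha+\rho}$ and ends above
$R^j$. So if $t=R^{c_k+j-1+s}$ with $s\in[\alpha+\rho,1]$, the time $u_k(t)$
belongs to the step. At that time
$\gamma_k=1-(d-1)R^{\alpha-s}\ge1-dR^{-\rho}$.

(b) Note that $m\ge2$. Suppose that $\gamma_k(q)>R^{-\rho}$ for $m$ indices
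$k_1<\dots<k_m$. These $q_{k_i}$ are positive, and \eqref{gammaS} gives
$$
q_{k_{i+1}}\le R^{\rho-\alpha}q_{k_i}\quad(i<m),\qquad
q_{k_1}\le R^{1+\rho-\alpha}q_{k_m}.
$$
Multiplying these inequalities yields $m(\alpha-\rho)\le1$, which is false. So at
most $m-1$ of the $\gamma_k(q)$ exceed $R^{-\rho}$, and none exceeds $1$.

(c) Write $v_k(\tau)=u_k(R^\tau)$, so that
$\gamma_k(Q(v_k(\tau)))=R^{-\tau}Q_k(v_k(\tau))$. Let
$$
S(\tau)=\big\{k:Q_k(v_k(\tau))>R^{\tau-\rho}\big\}.
$$
Then $\Delta(Q,R^\tau)\le\#S(\tau)+dR^{-\rho}$. For all $k$ and $l$, the equality
$\xi_k(v_k(\tau))=R^\tau$ implies $Q_l(v_k(\tau))\le R^{\tau-e_{kl}}$. Since $Q_l$
is nondecreasing, we obtain
\begin{equation}\label{before}
l\in S(\tau')\ \text{ and }\ \tau\le\tau'+e_{kl}-\rho
\quad\Longrightarrow\quad v_k(\tau)<v_l(\tau').
\end{equation}
Put $\sigma=\alpha-\rho=\frac12-\kappa$. Suppose that $i<j<l$, that
$i\in S(\tau_2)$, $j\in S(\tau_1)$, $l\in S(\tau)$, and that
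$$
\tau_2\le\tau_1+\sigma,\qquad\tau_1-\sigma\le\tau\le\tau_2+\sigma-1 .
$$
Three applications of \eqref{before} give
$$
v_i(\tau_2)<v_j(\tau_1)<v_l(\tau)<v_i(\tau_2),
$$
which is absurd. Hence Lemma \ref{combi} applies, and $\#S(\tau)\le2$ for some
$\tau$.
\end{proof}

\begin{theorem}\label{large}
For every $d\ge2$ and $\eta>0$, there is a diagonal horseshoe
$\Lambda=E\times E$ of index $(d,d)$, with symplectic branches, such that
$$
\dim_HE\le2+\eta\qquad\text{and}\qquad\dim_H\Lambda\ge d-\eta .
$$
Consequently, the supremum of $\dim_H(E\times F)-\dim_HE-\dim_HF$ over diagonal
horseshoes of index $(d,d)$ lies between $d-4$ and $d$.
\end{theorem}

\begin{proof}
Use $\mathsf S$ with $c_k=0$, $\alpha=(1-\kappa)/2$ and $\rho=\kappa/2$. Then
$\alpha-\rho=\frac12-\kappa$ and $\alpha+\rho=\frac12$. Choose $R$ with
$d^2R^{-\rho}\le\eta/3$, and let $E$ be given by Lemma \ref{realize} with error
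$\eta/3$. Proposition \ref{cyclic}(c) gives $\dim_HE\le2+\eta$.

The schedule of Proposition \ref{cyclic}(a) has profile at least $d-\eta/3$ when
$\log_Rt\in[\frac12,1]+\Z$. Its dilate by $R^{1/2}$ satisfies the same bound when
$\log_Rt\in[0,\frac12]+\Z$. Profiles are nonnegative, so \eqref{lower} gives
$\dim_H(E\times E)\ge d-\eta$. We take the branches $(\phi_a^{-1},\phi_a)$, which
are symplectic. The upper bound $d$ in the last assertion comes from
\eqref{prod}.
\end{proof}

\subsection{The largest dimension gap}

If the shifts $c_k$ are spread out instead of equal, the same template gives a
sponge of large Hausdorff dimension. Its dynamical dimension remains small.

\begin{theorem}\label{gap}
Let $d\ge2$. Taking suprema over Bara\'nski sponges $E\subset\R^d$ with
$\dim_DE>0$, we have
$$
d-2\sqrt d-1\le\sup_E\,(\dim_HE-\dim_DE)\le d-\sqrt d+\frac12,\qquad
\Big\lceil\frac d2\Big\rceil-1\le\sup_E\frac{\dim_HE}{\dim_DE}\le\frac d2 .
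$$
The same bounds hold if only separated and dominated systems are allowed.
\end{theorem}

\begin{proof}
We begin with the lower bounds. Fix $m\in\ii2d$. Use $\mathsf S$ with
$c_k=k+k/d$ and $\alpha=1/m+2\rho$, where $\rho$ is so small that
$$
\alpha+\rho<1\qquad\text{and}\qquad d(\alpha+\rho)\le\lfloor d/m\rfloor+1 .
$$
Since $c_{k+1}-c_k>1$, the systems given by Lemma \ref{realize} are dominated.
The points $c_k$ are equally spaced modulo $1$. So any point of $\R/\Z$ lies in
at most $\lfloor d/m\rfloor+1$ of the open arcs $c_k+(0,\alpha+\rho)$. Let
$\eta>0$ and take $R$ large. Proposition \ref{cyclic}(a) and (b), together with
Lemma \ref{realize} and Theorem \ref{DS}(a), yield a sponge with
\begin{equation}\label{gapex}
\dim_HE\ge d-\lfloor d/m\rfloor-1-\eta,\qquad0<\dim_DE\le m-1+\eta .
\end{equation}
The choice $m=\lceil\sqrt d\,\rceil$ gives the lower bound for the difference.
The choice $m=2$ gives the lower bound for the ratio.

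The upper bound for the ratio is in Theorem \ref{upper}. For the difference, fix
a Bara\'nski sponge, write $D=\dim_DE$, and let $p$ be a cycle of period
$\lambda$. We keep the notation of Section \ref{s21}. We claim that, for
$I\subset\ii1d$,
\begin{equation}\label{half}
\sum_{k\in I}(1-\beta_k)\le\frac12\quad\Longrightarrow\quad D\ge\frac{\#I}2 .
\end{equation}
To see this, set
$$
c(u)=\sum_{k\in I}\frac{X_k'(u)-g_k(u)}{X_k(u)},\qquad
W(u)=\exp\Big(-2\int_1^uc(v)\,dv\Big).
$$
Each term of $c$ is nonnegative by Lemma \ref{cone}. The hypothesis of
\eqref{half} says that $W(\lambda)\ge1/\lambda$, so
$W(\lambda)X_k(\lambda)\ge W(1)X_k(1)$. By \eqref{incone} and Jensen's
inequality, the point
$$
(\tilde x,\tilde g)=\int_1^\lambda W(u)\big(X'(u),g(u)\big)\,du
$$
belongs to $\C$. For $k\in I$, integration by parts gives
$$
\tilde x_k=\big[WX_k\big]_1^\lambda+2\int_1^\lambda WcX_k\,du
\ge2\int_1^\lambda W(X_k'-g_k)\,du=2(\tilde x_k-\tilde g_k).
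$$
Thus $\tilde g_k/\tilde x_k\ge\frac12$ for $k\in I$, and Lemma \ref{cone} proves
\eqref{half}.

Let $T=\sum_{k=1}^d(1-\beta_k)$, and let $n$ be the largest integer in $\ii0d$
with $nT\le d/2$. Apply \eqref{half} to the $n$ coordinates with the largest
$\beta_k$. We get $D\ge n/2$. If $n=d$, then
$T+D\ge d/2\ge\sqrt d-\frac12$. Otherwise $n+1>d/(2T)$, and
$$
T+D\ge T+\frac d{4T}-\frac12\ge\sqrt d-\frac12 .
$$
In both cases, \eqref{mean} gives
$\inf_t\delta(p,t)-D\le d-T-D\le d-\sqrt d+\frac12$. Theorem \ref{DS}(a)
completes the proof.
\end{proof}

\begin{example}
By \eqref{gapex} with $m=2$, there is a separated sponge in $\R^5$ of Hausdorff
dimension greater than $1.99$ on which every invariant measure has dimension less
than $1.01$. With $d=100$ and $m=10$, these numbers become $88.99$ and $9.01$.
\end{example}

\appendix
\section{}

\begin{lemma}\label{average}
Let $\lambda>1$. Let $X$ and $G$ be Lipschitz functions on $[0,\infty)$ with
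$X(\lambda u)=\lambda X(u)$ and $G(\lambda u)=\lambda G(u)$, and suppose that $X'$
is bounded below by a positive constant. Then
$$
\int_1^\lambda\frac{G(X^{-1}(t))}t\,\frac{dt}t
=\int_1^\lambda\frac{G'(u)}{X(u)}\,du .
$$
\end{lemma}

\begin{proof}
The function $G(X^{-1}(t))/t$ is invariant under $t\mapsto\lambda t$, so we may
integrate it over $[X(1),X(\lambda)]$ instead. After the substitution $t=X(u)$,
the left side becomes
$$
\int_1^\lambda\frac{GX'}{X^2}\,du
=\int_1^\lambda\frac{G'}X\,du-\Big[\frac GX\Big]_1^\lambda .
$$
The last term vanishes.
\end{proof}

\begin{lemma}\label{combi}
Let $\kappa=2^{-d(d+1)-3}$ and $\sigma=\frac12-\kappa$. Let $S(\tau)$, for
$\tau\in\R$, be subsets of $\ii1d$. Suppose that whenever
$$
\tau_2\le\tau_1+\sigma\qquad\text{and}\qquad
\tau_1-\sigma\le\tau\le\tau_2+\sigma-1,
$$
there are no $i<j<l$ with $i\in S(\tau_2)$, $j\in S(\tau_1)$ and $l\in S(\tau)$.
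Then $\#S(\tau)\le2$ for some $\tau$.
\end{lemma}

\begin{proof}
Suppose that $\#S(\tau)\ge3$ for all $\tau$, and let $\ell_n=2^{-n(d+1)-2}$. For
$n\in\ii0d$ we construct a closed interval $J_n$ of length $\ell_n$ on which
$S(\tau)\subset\ii1{d-n}$. For $n=d$ this is a contradiction.

Take $J_0=[0,\frac14]$. Given $J_n$ with $n<d$, consider $2^d+1$ equally spaced
points in it, including its endpoints. Two of them, $\tau_1<\tau_2$, satisfy
$S(\tau_1)=S(\tau_2)$, and
$$
2\ell_{n+1}=2^{-d}\ell_n\le\tau_2-\tau_1\le\tfrac14\le\sigma .
$$
Let $i<j$ be the two smallest elements of $S(\tau_1)$. This set has a third
element, so $j\le d-n-1$. By hypothesis, $S(\tau)\subset\ii1j$ for every
$\tau\in[\tau_1-\sigma,\tau_2+\sigma-1]$. This interval has length
$\tau_2-\tau_1-2\kappa\ge2\ell_{n+1}-\ell_d\ge\ell_{n+1}$, so we can choose
$J_{n+1}$ inside it.
\end{proof}

\end{document}
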